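\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp tube and diameter estimates for surfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constants in Topping's diameter inequality for connected immersed surfaces in the round sphere, with or without boundary and in every codimension. They follow from a sharp bound on the volume of tubes in terms of area, boundary length and the $L^1$ norm of the mean curvature. The same bound gives versions for surfaces of the Hotelling--Naiman inequality and of the Fenchel--Horn lemma.
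\end{abstract}
\maketitle

\section{Introduction}

How far can a connected surface spread when its total mean curvature is given? In $\R^3$ the sharp answer was conjectured by Topping \cite{Top98} and has recently been confirmed \cite{Top26,Miura26}. In a curved ambient space the estimates known to us all have non-optimal constants. The round sphere brings an extra difficulty. It contains closed minimal surfaces, so the area has to enter, and an optimal estimate must be exact both for thin tubes and for great spheres. In this paper we solve the problem in the sphere, for all topological types and all codimensions.

Let $\Sigma$ be a compact connected surface, possibly with boundary, and let $X:\Sigma\to\Sp^N$, $N\geq3$, be a smooth immersion into the unit sphere. We write $\HH$ for its mean curvature vector in $\Sp^N$, that is, the trace of the second fundamental form. We will show that the extrinsic diameter satisfies
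\begin{equation}\label{eq:intro}
\diam(\Sigma)\leq\frac1{2\pi}\int_\Sigma|\HH|\,d\mu+\frac12|\partial\Sigma|+\frac14|\Sigma|,
\end{equation}
and that none of the three constants can be lowered, however large the other two are made.

We first recall earlier work. Topping \cite{Top98,Top08} bounded the diameter of a closed connected surface in Euclidean space by a multiple of $\int|\HH|\,d\mu$. In our normalisation, his conjecture is that the best factor in $\R^3$ is $\frac1{2\pi}$. He proved this for embedded surfaces in \cite{Top26}, along with a sharp variant for surfaces with boundary, and Miura \cite{Miura26} treated immersed surfaces. Diameter estimates in curved spaces were obtained by Wu and Zheng \cite{WuZheng} and by Flaim and Scharrer \cite{FS}.

For curves in the sphere there is a classical sharp theory. A closed curve which lies in no open hemisphere has length at least $2\pi$. This is the lemma behind Fenchel's theorem, see Horn \cite{Horn}. Hotelling \cite{Hot} computed the volume of a thin tube about a curve, and Naiman \cite{Nai} proved that the formula remains an upper bound when the tube overlaps itself; see also \cite{JS}. For surfaces, Weyl's formula \cite{Weyl} is exact for small radii but is not an upper bound for larger ones (see Remark~\ref{rem:weyl}). The inequality of Heintze and Karcher \cite{HK} holds for all radii, but it is quadratic in $\HH$ and so gives no information about long thin surfaces.

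The closest work in method is the proof of Minkowski's inequality for embedded surfaces in $\R^3$ by Li and Li \cite{LiLi}. They count the components of the part of a domain lying above a plane, integrate over the height of the plane, and show that the resulting \emph{component function} of the normal direction is a supersolution of a linear equation. We use this idea, and prove the version we need directly for immersions with boundary in any codimension. The new ingredient is a weight on the heights. For a surface in the sphere, every critical value of a height function solves the same eikonal equation. The error caused by the weight therefore depends only on the critical values, and a suitable weight turns this error into the quantity we want to estimate.

The paper is organised as follows. After fixing notation in Section~\ref{sec:not}, we describe the number of components of a superlevel set by spanning trees in Section~\ref{sec:trees}. Section~\ref{sec:height} contains the main integral inequality. In Section~\ref{sec:tubes} we apply it to tubes. Writing $v_0(r)$, $v_1(r)$, $v_2(r)$ for the volumes of the $r$-neighbourhoods of a point, a great circle and a great $2$-sphere, we prove:
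\begin{center}
\emph{For $0<r\leq\frac\pi2$, the volume of the $r$-neighbourhood of $X(\Sigma)$ is at most}
\[
v_0(r)+\frac{v_1(r)}{4\pi^2}\Big(\int_\Sigma|\HH|\,d\mu+\pi|\partial\Sigma|\Big)+\frac{v_2(r)-v_0(r)}{4\pi}\,|\Sigma| .
\]
\end{center}
In Section~\ref{sec:diam} we deduce \eqref{eq:intro} and the following counterpart of the Fenchel--Horn lemma:
\begin{center}
\emph{A closed connected surface in $\Sp^N$ which lies in no open hemisphere satisfies\\
$|\Sigma|+\frac2\pi\int_\Sigma|\HH|\,d\mu\geq4\pi$, with equality only for a great $2$-sphere.}
\end{center}
We end with the examples which show that the constants are optimal. We make no claim about the intrinsic diameter or about submanifolds of higher dimension.

\section{Notation}\label{sec:not}

Throughout, $X:\Sigma\to\Sp^N\subset\R^{N+1}$ is as above, and $\Sigma$ need not be orientable. We identify tangent vectors of $\Sigma$ with their images under $dX$, and write $\nu$ for the outer unit conormal along $\partial\Sigma$. The area $|\Sigma|$, the length $|\partial\Sigma|$ and the measure $d\mu$ refer to the induced metric, for which
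\begin{equation}\label{eq:lapX}
\Delta_\Sigma X=\HH-2X .
\end{equation}
We set
\[
\diam(\Sigma)=\max_{p,q\in\Sigma}\operatorname{dist}_{\Sp^N}(X(p),X(q)),\qquad
T_r(\Sigma)=\{\xi\in\Sp^N:\operatorname{dist}_{\Sp^N}(\xi,X(\Sigma))<r\}.
\]
Let $\omega_k$ be the volume of $\Sp^k$, with $\omega_0=2$. Then
\begin{equation}\label{eq:vk}
v_k(r)=\omega_k\,\omega_{N-k-1}\int_0^r\cos^ks\,\sin^{N-k-1}s\,ds,\qquad k=1,2,
\end{equation}
and $2v_0(\frac\pi2)=v_1(\frac\pi2)=v_2(\frac\pi2)=\omega_N$.

For a function $f$ on $\Sigma$, let $\beta(f,a)$ be the number of connected components of $\{f>a\}$. The height function in direction $\xi\in\Sp^N$ is $f_\xi=\ip X\xi$. Thus $\xi\in T_r(\Sigma)$ if and only if $\beta(f_\xi,\cos r)\geq1$.

\section{Components of superlevel sets}\label{sec:trees}

\begin{definition}
Let $f$ be smooth on $\Sigma$. A \emph{critical point} of $f$ is an interior point with $df=0$, or a critical point of $f|_{\partial\Sigma}$. An interior critical point is \emph{nondegenerate} if the Hessian is invertible there. A boundary critical point is nondegenerate if $\partial_\nu f\neq0$ and $(f|_{\partial\Sigma})''\neq0$ there. We call $f$ a \emph{Morse function} if all its critical points are nondegenerate. In that case:
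\begin{enumerate}[label=\roman*)]
\item a \emph{peak} is an interior local maximum, or a local maximum of $f|_{\partial\Sigma}$ with $\partial_\nu f>0$;
\item a \emph{pass} is an interior saddle, or a local minimum of $f|_{\partial\Sigma}$ with $\partial_\nu f>0$.
\end{enumerate}
\end{definition}

We use two standard facts, see \cite{GM,Hirsch}.
\begin{enumerate}[label=(M\arabic*)]
\item If $a$ is not a critical value of $f$, then $\beta(g,a)=\beta(f,a)$ for all $g$ sufficiently $C^1$-close to $f$.
\item Let $f$ be Morse. As $a$ decreases through a critical value, $\{f>a\}$ changes up to homotopy by the attachment of a $0$-cell at each peak, a $1$-cell at each pass and a $2$-cell at each interior minimum on that level. The $1$-cell joins the two ascending sides of the pass. Boundary critical points with $\partial_\nu f<0$ cause no change.
\end{enumerate}

Given a set $T$ of passes, let $\e_T(p)$ be $1$ if $p$ is a peak, $-1$ if $p\in T$, and $0$ at all other critical points. Sums over $p$ always run over the critical points.

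\begin{lemma}\label{lem:tree}
Let $f$ be a Morse function. There is a connected graph, possibly with loops and multiple edges, whose vertices are the peaks and whose edges are the passes, with the following properties.
\begin{enumerate}[label=\alph*)]
\item For every spanning tree $T$ and every regular value $a$,
\begin{equation}\label{eq:count}
\beta(f,a)\leq\sum_{f(p)>a}\e_T(p).
\end{equation}
\item Some spanning tree gives equality for all regular values $a$. We call such a tree \emph{optimal}. Which trees of the graph are optimal depends only on the ordering of the critical values.
\item The same graph serves for all functions $C^2$-close to $f$, once their critical points are identified with those of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a pass. Every component of $\{f>f(q)\}$ contains a peak. Hence there is a path $\gamma_q:[-1,1]\to\Sigma$, smooth near $0$, whose endpoints are peaks and which satisfies
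\[
\gamma_q(0)=q,\qquad (f\circ\gamma_q)''(0)>0,\qquad f(\gamma_q(s))>f(q)\ \text{ for }s\neq0 .
\]
If $q\in\partial\Sigma$, we let $\gamma_q$ run in $\partial\Sigma$ near $0$. We declare that the edge $q$ joins the two endpoints of $\gamma_q$.

An edge has a smaller value than its endpoints, so the vertices and edges with value greater than $a$ form a subgraph $\mathcal G_a$. By (M2) and descending induction over the critical values, the components of $\mathcal G_a$ correspond bijectively to those of $\{f>a\}$. Taking $a<\min f$ shows that the graph is connected.

If $T$ is a spanning tree, then $T\cap\mathcal G_a$ is a forest containing every vertex of $\mathcal G_a$. The right hand side of \eqref{eq:count} is the number of its components. This proves a), and shows that optimality depends only on the ordering. An optimal tree is given by Kruskal's procedure \cite{Kru}: go through the edges by decreasing value and keep each edge which does not close a cycle.

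Finally, if $g$ is $C^2$-close to $f$, there is a diffeomorphism $\psi$ of $\Sigma$, $C^2$-close to the identity, which maps the critical points of $f$ to those of $g$ and preserves their types. The paths $\psi\circ\gamma_q$ have the properties above with respect to $g$, which proves c).
\end{proof}

Let $\phi>0$ be a smooth function on $[-2,2]$ and let $\Phi(z)=\int_{-2}^z\phi$. For a Morse function with $|f|<2$ we define the \emph{weighted component function}
\begin{equation}\label{eq:W}
W(f):=\int_{-2}^2\phi(a)\,\beta(f,a)\,da=\min_T\sum_p\e_T(p)\,\Phi(f(p)).
\end{equation}
The second equality follows from Lemma~\ref{lem:tree}, and the minimum is attained exactly at the optimal trees.

\section{An integral inequality for height functions}\label{sec:height}

In this section we assume that $\Sigma$ is a domain with real analytic boundary in a real analytic surface, and that $X$ is real analytic near $\Sigma$. This assumption is removed in Section~\ref{sec:tubes}.

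\subsection{Critical values}
The critical points of the height functions are described by the unit normal bundles in $\R^{N+1}$,
\[
\NN=\{(p,\xi)\in\Sigma\times\Sp^N:\xi\perp T_p\Sigma\},\qquad
\NN'=\{(p,\xi)\in\partial\Sigma\times\Sp^N:\xi\perp T_p\partial\Sigma\}.
\]
Both are compact $N$-dimensional manifolds. The boundary $\partial\NN$ is the part of $\NN$ over $\partial\Sigma$, and $\NN'$ is closed. On both we write $\Pi(p,\xi)=\xi$.

On $\NN$ let $A=A(p,\xi)$ be minus the Hessian of $f_\xi$ at $p$, and let $\top$ be the projection to $T_p\Sigma$. On $\NN'$ we use the same symbols for minus the Hessian of $f_\xi|_{\partial\Sigma}$, a $1\times1$ matrix, and for the projection to $T_p\partial\Sigma$. By \eqref{eq:lapX},
\begin{equation}\label{eq:trA}
\tr A=2\ip X\xi-\ip\HH\xi\qquad\text{on }\NN .
\end{equation}
Differentiating $\xi^\top=0$ shows that every tangent vector $(\dot p,\dot\xi)$ of $\NN$ or $\NN'$ satisfies
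\begin{equation}\label{eq:tangent}
\dot\xi^\top=A\dot p .
\end{equation}
In particular, the Jacobian of $\Pi$ with respect to the product of the base and fibre measures is $|\det A|$. So for measurable $F\geq0$ the area formula gives
\begin{equation}\label{eq:area}
\int_{\Sp^N}\sum_pF(p,\xi)\,d\xi=\int_{\NN}F\,|\det A|+\int_{\NN'}F\,|\det A| .
\end{equation}

By Sard's theorem, and since $\dim\partial\NN=N-1$, the function $f_\xi$ is Morse for all $\xi$ in an open set of full measure. There each critical point $p(\xi)$ and its critical value $z_p(\xi)=\ip{X(p(\xi))}\xi$ are locally analytic in $\xi$. Extend $z_p$ homogeneously of degree one. Its Euclidean gradient is $X(p(\xi))$, and by \eqref{eq:tangent} its Euclidean Hessian is $v\mapsto A^{-1}v^\top$. As $|X|=1$, on $\Sp^N$ we obtain
\begin{equation}\label{eq:eikonal}
|\nabla z_p|^2=1-z_p^2,\qquad \Delta z_p=\tr A^{-1}-Nz_p .
\end{equation}
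Since $|A^{-1}||\det A|$ is bounded, \eqref{eq:area} also shows that
\[
w(\xi):=\sum_p\big(1+|A(p,\xi)^{-1}|\big)
\]
is integrable over $\Sp^N$.

\subsection{Rotating the direction}
Let $K$ generate the rotations of one coordinate plane of $\R^{N+1}$. For $t\in\R/2\pi\mathbb Z$ we write $\xi_t=e^{tK}\xi$ and $f_t=f_{\xi_t}$.

\begin{lemma}\label{lem:orbit}
For almost every $\xi\in\Sp^N$ the following hold.
\begin{enumerate}[label=\alph*)]
\item There are only finitely many pairs $(p,t)$ such that $p$ is a degenerate critical point of $f_t$.
\item The number of critical points of $f_t$ is bounded in $t$.
\item The function $t\mapsto w(\xi_t)$ is integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part c) follows from Fubini's theorem. The orbits are the fibres of the projection $P$ to the remaining $N-1$ coordinates, and $P$ maps the volume of $\Sp^N$ to $2\pi$ times Lebesgue measure on the unit ball. On each fibre of $\partial\NN$ the quadratic form $\xi\mapsto\det A(p,\xi)$ equals $1$ at $\xi=X(p)$, so its zeros form a null set in $\partial\NN$. Hence almost every $y$ in the open unit ball has two properties: it is a regular value of $P\circ\Pi$ on each of $\NN$, $\partial\NN$ and $\NN'$, and it is not the image of a point of $\partial\NN$ with $\det A=0$.

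Fix such a $y$, and let $\Gamma$ be its preimage in the disjoint union of $\NN$ and $\NN'$. This is a compact analytic curve, which we identify with the set of pairs $(p,t)$ it defines. Its boundary is the finite set $\Gamma\cap\partial\NN$, on which $\det A\neq0$. This finite set accounts for all boundary critical points with $\partial_\nu f_t=0$.

Suppose that $Ae=0$ for some $e\neq0$ at a point of $\Gamma$. By \eqref{eq:tangent}, the image of $d\Pi$ is orthogonal to $e\in T_{\xi_t}\Sp^N$. As $y$ is a regular value, this image and $K\xi_t$ together span $T_{\xi_t}\Sp^N$. Therefore
\begin{equation}\label{eq:transverse}
\ip{K\xi_t}e\neq0 .
\end{equation}
A nonzero tangent vector $(\dot p,\dot t)$ of $\Gamma$ satisfies $\dot t\,(K\xi_t)^\top=A\dot p$. Pairing with $e$ gives $\dot t=0$, so $\dot p$ is a nonzero element of $\ker A$.

If $\det A$ vanished identically on a component of $\Gamma$, this component would be a closed curve on which $t$ is constant. By \eqref{eq:transverse} with $e=\dot p$, the function $\ip X{K\xi_t}$ would have no critical point on it, which is impossible. By analyticity $\det A$ has finitely many zeros on $\Gamma$, which proves a). Away from these zeros we have $\dot t\neq0$, so $\Gamma$ splits into finitely many arcs on which $t$ is injective. This proves b).
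\end{proof}

For each $\xi$ such that $f_\xi$ is Morse we choose an optimal tree, measurably in $\xi$, and write $\e(p,\xi)$ for the resulting signs. In the next lemma the derivatives act only on the local branches $z_p$ and not on the signs.

\begin{lemma}\label{lem:concave}
If $\xi$ is as in Lemma~\ref{lem:orbit}, then
\begin{equation}\label{eq:circle}
\int_0^{2\pi}\sum_p\e(p,\xi_t)\,\frac{d^2}{dt^2}\Phi(z_p(\xi_t))\,dt\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $G(t)=W(f_t)$ is defined for all but finitely many $t$, and it is bounded. We will show that
\begin{equation}\label{eq:semi}
G''\leq Cw(\xi_t)
\end{equation}
in the sense of distributions on the whole circle, where $C$ depends only on $\phi$.

\underline{Step 1}: Times at which $f_t$ is Morse. Near such a time, \eqref{eq:W} and Lemma~\ref{lem:tree} c) express $G$ as a minimum of finitely many smooth functions, each with second derivative at most $Cw(\xi_t)$. After subtracting a second primitive of $Cw(\xi_t)$ we have a minimum of concave functions, and \eqref{eq:semi} follows there.

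\underline{Step 2}: An exceptional time $t_0$. Let $c_1,\dots,c_m$ be the critical points of $f_{t_0}$. Choose disjoint neighbourhoods $U_j$ of them and a smooth function $\chi$ on $\Sigma$ with $\chi=j$ on $U_j$. There are $\delta_0>0$ and an open interval $I\ni t_0$, containing no other exceptional time, such that for $t\in I$ and $0\leq\delta\leq\delta_0$ the functions $f_t+\delta\chi$ and $f_t$ have the same critical points, all lying in $\bigcup_jU_j$. We may assume $|f_t+\delta\chi|<2$. Set $G_\delta(t)=W(f_t+\delta\chi)$. As in Step 1, $G_\delta''\leq Cw(\xi_t)$ on $I\setminus\{t_0\}$.

For all but finitely many $\delta$ the values $a_j=f_{t_0}(c_j)+\delta j$ are distinct. Fix such a $\delta$, and choose disjoint intervals $[a_j^-,a_j^+]$ with $a_j$ in their interiors. By (M1), the integers
\[
n_j=\beta(f_t+\delta\chi,a_j^-)-\beta(f_t+\delta\chi,a_j^+)
\]
are independent of $t$ near $t_0$. As $t\to t_0$, the critical points in $U_j$ converge to $c_j$. So for $t\neq t_0$ close to $t_0$, every optimal tree $T$ for $f_t+\delta\chi$ satisfies $\sum_{p\in U_j}\e_T(p)=n_j$. The number of critical points is bounded, and $\frac d{dt}z_p(\xi_t)=\ip{X(p)}{K\xi_t}$. Hence
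\[
G_\delta(t)\to\sum_jn_j\Phi(a_j),\qquad
G_\delta'(t)\to\sum_jn_j\,\phi(a_j)\ip{X(c_j)}{K\xi_{t_0}}
\]
as $t\to t_0$ from either side through points of differentiability. Neither $G_\delta$ nor $G_\delta'$ jumps at $t_0$, and $w(\xi_t)$ is integrable, so $G_\delta''\leq Cw(\xi_t)$ on all of $I$. As $\delta\to0$, the functions $G_\delta$ converge boundedly to $G$ on $I\setminus\{t_0\}$, by \eqref{eq:W} and Lemma~\ref{lem:tree} c). This proves \eqref{eq:semi} on $I$.

\underline{Step 3}: Conclusion. By \eqref{eq:semi}, $G''$ is a measure whose singular part is nonpositive. Its total mass on the circle is zero, so its absolutely continuous part has nonnegative integral. The critical values are analytic in $t$ away from the exceptional times. Their ordering is therefore locally constant outside a closed countable set. Near any time outside this set, $G$ coincides with the sum in \eqref{eq:W} for any tree which is optimal at that time. Thus the density of the absolutely continuous part is the integrand in \eqref{eq:circle}.
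\end{proof}

\subsection{The inequality}
We write
\[
\mathcal S\phi(z)=Nz\,\phi(z)-(1-z^2)\,\phi'(z).
\]

\begin{proposition}\label{prop:main}
For every smooth $\phi>0$ on $[-2,2]$,
\begin{equation}\label{eq:main}
\int_{\Sp^N}\sum_p\e(p,\xi)\,\mathcal S\phi(z_p)\,d\xi
\leq\int_\Sigma\int_{\Sp^{N-2}}\phi(\eta_1)\big(2\eta_1+|\HH|\eta_2\big)_+\,d\eta\,d\mu
+\frac{|\partial\Sigma|}2\int_{\Sp^{N-1}}\phi(\eta_1)\,d\eta .
\end{equation}
\end{proposition}

\begin{proof}
The Laplacian of $\Sp^N$ is the sum of the squares of the rotation fields of the coordinate planes. We integrate \eqref{eq:circle} over $\xi$ and sum over these planes, noting that all integrands are bounded by multiples of $w$. This gives
\[
\int_{\Sp^N}\sum_p\e(p,\xi)\,\Delta(\Phi\circ z_p)\,d\xi\geq0 .
\]
By \eqref{eq:eikonal} we have $\Delta(\Phi\circ z_p)=\phi(z_p)\tr A^{-1}-\mathcal S\phi(z_p)$. So the left hand side of \eqref{eq:main} is at most
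\begin{equation}\label{eq:mid}
\int_{\Sp^N}\sum_p\phi(z_p)\,\e(p,\xi)\tr A^{-1}\,d\xi .
\end{equation}

At an interior critical point $\e$ is either zero or the sign of $\det A$. For a $2\times2$ matrix $\det A\,\tr A^{-1}=\tr A$, so \eqref{eq:trA} gives
\[
\e\,|\det A|\,\tr A^{-1}\leq\big(2\ip X\xi-\ip\HH\xi\big)_+ .
\]
At a boundary critical point $\e\,|\det A|\tr A^{-1}\leq1$, and $\e=0$ unless $\ip\xi\nu>0$.

We now apply \eqref{eq:area} to \eqref{eq:mid}. In a fibre of $\NN$ we use orthonormal coordinates with $X=e_1$ and $\HH=-|\HH|e_2$, which gives the first term on the right of \eqref{eq:main}. In a fibre of $\NN'$ we take $X=e_1$ and $\nu=e_2$. Only the half $\{\eta_2>0\}$ contributes, which gives the second term.
\end{proof}

\begin{remark}
The signed sum on the left of \eqref{eq:main} depends only on the critical values and not on the positions of the critical points. This is where $|X|=1$ is used, and it is what lets us read the sum as a count of components.
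\end{remark}

\section{The volume of tubes}\label{sec:tubes}

Fix $r\in(0,\frac\pi2]$ and set
\[
u=\cos r,\qquad \theta=\frac{v_0(r)}{\omega_N},\qquad \Psi=\mathbf 1_{(u,1]}-\theta .
\]
We choose the weight so that $\mathcal S\phi=\Psi$. This is Stein's equation \cite{Stein} for one coordinate of a uniformly distributed point of $\Sp^N$. That coordinate has density proportional to $(1-z^2)^{N/2-1}$, and $\Psi$ has mean zero with respect to it. We may therefore define
\[
m(z)=\int_z^1(1-t^2)^{\frac N2-1}\Psi(t)\,dt=-\int_{-1}^z(1-t^2)^{\frac N2-1}\Psi(t)\,dt,
\qquad \phi_r(z)=\frac{m(z)}{(1-z^2)^{N/2}} .
\]

\begin{lemma}\label{lem:weight}
The function $\phi_r$ extends to a positive Lipschitz function on $[-1,1]$, which is smooth and satisfies $\mathcal S\phi_r=\Psi$ away from $u$. Moreover,
\begin{gather}
\int_{\Sp^{N-1}}\phi_r(\eta_1)\,d\eta=\frac{v_1(r)}{2\pi},\qquad
\int_{\Sp^{N-2}}\phi_r(\eta_1)(\eta_2)_+\,d\eta=\frac{v_1(r)}{4\pi^2},\label{eq:c1}\\
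\int_{\Sp^{N-2}}\phi_r(\eta_1)(2\eta_1)_+\,d\eta=\frac{v_2(r)-v_0(r)}{4\pi}.\label{eq:c2}
\end{gather}
\end{lemma}

\begin{proof}
The two formulas for $m$ show that $m>0$ on $(-1,1)$, and the equation follows by differentiation. The substitutions $t=1-(1-z)\tau$ and $t=-1+(1+z)\tau$ show that $\phi_r$ is smooth up to $\pm1$, with $\phi_r(1)=(1-\theta)/N$ and $\phi_r(-1)=\theta/N$.

In the following integrations by parts the boundary terms vanish, because $m=O((1-z^2)^{N/2})$ and $N\geq3$. The first integral in \eqref{eq:c1} equals
\[
\omega_{N-2}\int_{-1}^1m\,\Big(\frac z{\sqrt{1-z^2}}\Big)'dz
=\omega_{N-2}\int_{-1}^1\Psi(z)\,z\,(1-z^2)^{\frac{N-3}2}dz
=\frac{\omega_{N-2}\sin^{N-1}r}{N-1},
\]
which is $v_1(r)/2\pi$ by \eqref{eq:vk}. The sphere $\Sp^{N-1}$ is swept out by rotating the half $\{\eta_2>0\}$ of $\Sp^{N-2}$, with orbits of length $2\pi\eta_2$. So the first integral in \eqref{eq:c1} is $2\pi$ times the second. Finally, the integral in \eqref{eq:c2} equals
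\[
\omega_{N-3}\int_0^1m\,\Big(\frac{z^2}{1-z^2}\Big)'dz
=\omega_{N-3}\int_0^1\Psi(z)\,z^2(1-z^2)^{\frac{N-4}2}dz
=\frac{v_2(r)-\theta\,v_2(\frac\pi2)}{4\pi},
\]
where we substituted $z=\cos s$ and used $u\geq0$. As $\theta\,v_2(\frac\pi2)=v_0(r)$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:tube}
Let $X:\Sigma\to\Sp^N$, $N\geq3$, be a smooth immersion of a compact connected surface, possibly with boundary. Then for $0<r\leq\frac\pi2$,
\begin{equation}\label{eq:tube}
\begin{split}
|T_r(\Sigma)|&\leq\int_{\Sp^N}\beta(f_\xi,\cos r)\,d\xi\\
&\leq v_0(r)+\frac{v_1(r)}{4\pi^2}\Big(\int_\Sigma|\HH|\,d\mu+\pi|\partial\Sigma|\Big)+\frac{v_2(r)-v_0(r)}{4\pi}\,|\Sigma| .
\end{split}
\end{equation}
The second inequality is strict unless $\HH\equiv0$.
\end{theorem}

\begin{proof}
The first inequality is immediate. For the second, note that the derivative of $\ip{X(p)}\xi$ in $\xi\in\Sp^N$ does not vanish where $\ip{X(p)}\xi=u$. By parametric transversality, $u$ is a regular value of both $f_\xi$ and $f_\xi|_{\partial\Sigma}$ for almost every $\xi$.

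Suppose first that we are in the analytic setting of Section~\ref{sec:height}. Extend $\phi_r$ by constants outside $[-1,1]$, and apply Proposition~\ref{prop:main} to its mollifications. These converge uniformly, and their derivatives converge boundedly outside $\{-1,u,1\}$. For almost every $\xi$ none of these three numbers is a critical value of $f_\xi$, and the number of critical points is integrable. So \eqref{eq:main} holds for $\phi_r$ by dominated convergence. For an optimal tree we have $\sum_p\e=1$ and $\sum_{z_p>u}\e=\beta(f_\xi,u)$, and therefore
\[
\sum_p\e(p,\xi)\,\mathcal S\phi_r(z_p)=\beta(f_\xi,u)-\theta .
\]
Using \eqref{eq:c1} for the boundary term, we arrive at
\begin{equation}\label{eq:refined}
\int_{\Sp^N}\beta(f_\xi,u)\,d\xi\leq v_0(r)+\frac{v_1(r)}{4\pi}|\partial\Sigma|
+\int_\Sigma\int_{\Sp^{N-2}}\phi_r(\eta_1)\big(2\eta_1+|\HH|\eta_2\big)_+\,d\eta\,d\mu .
\end{equation}

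Now let $X$ be smooth. Every compact surface is diffeomorphic to a domain with analytic boundary in a closed analytic submanifold of some Euclidean space. Approximating $X$ in $C^2$ by polynomial maps and projecting radially to $\Sp^N$, we obtain analytic immersions $X_k\to X$ in $C^2$. The right hand side of \eqref{eq:refined} is continuous under this convergence. By (M1), $\beta(\ip{X_k}\xi,u)\to\beta(f_\xi,u)$ for almost every $\xi$. Fatou's lemma then gives \eqref{eq:refined} for $X$.

To finish we use $(2\eta_1+|\HH|\eta_2)_+\leq(2\eta_1)_++|\HH|(\eta_2)_+$ and Lemma~\ref{lem:weight}. Where $\HH\neq0$ this estimate is strict for all $\eta$ with $\eta_1\eta_2<0$. As $\phi_r>0$, the last claim follows.
\end{proof}

Tube estimates are usually applied to the maximum of a Gaussian field, and in that form the dimension $N$ disappears. Let $\varphi$ be the standard normal density and let $\tau(a)=\int_a^\infty\varphi$.

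\begin{cor}
Let $X$ be as in Theorem~\ref{thm:tube}, and let $\zeta$ be a standard Gaussian vector in $\R^{N+1}$. For every $a\geq0$,
\[
\mathbb P\Big(\max_\Sigma\ip X\zeta>a\Big)\leq\tau(a)
+\frac{e^{-a^2/2}}{4\pi^2}\Big(\int_\Sigma|\HH|\,d\mu+\pi|\partial\Sigma|\Big)
+\frac{\tau(a)+2a\varphi(a)}{4\pi}\,|\Sigma| .
\]
\end{cor}

\begin{proof}
Condition on $|\zeta|$. The event is empty if $|\zeta|\leq a$, and otherwise we apply \eqref{eq:tube} with $\cos r=a/|\zeta|$. On averaging, $v_0/\omega_N$, $v_1/\omega_N$ and $v_2/\omega_N$ become the probabilities that $\zeta_1$, $|(\zeta_1,\zeta_2)|$ and $|(\zeta_1,\zeta_2,\zeta_3)|$ exceed $a$. These are $\tau(a)$, $e^{-a^2/2}$ and $2\tau(a)+2a\varphi(a)$.
\end{proof}

\begin{remark}
For a closed minimal surface, the Heintze--Karcher inequality \cite{HK} bounds $|T_r(\Sigma)|$ by $\frac{|\Sigma|}{4\pi}v_2(r)$. The bound in \eqref{eq:tube} is smaller by $\big(\frac{|\Sigma|}{4\pi}-1\big)v_0(r)$.
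\end{remark}

\section{Diameter bounds and a Fenchel--Horn inequality}\label{sec:diam}

We now take $r=\frac\pi2$. For the equality case we use the classical fact that a closed connected minimal surface immersed in $\Sp^N$ has area at least $4\pi$, with equality only for an embedded great $2$-sphere, see for example \cite{CLY}.

\begin{theorem}\label{thm:diam}
Let $X:\Sigma\to\Sp^N$, $N\geq3$, be a smooth immersion of a compact connected surface, possibly with boundary, and set
\[
\mathcal E(\Sigma)=\frac1{2\pi}\int_\Sigma|\HH|\,d\mu+\frac12|\partial\Sigma|+\frac14|\Sigma| .
\]
\begin{enumerate}[label=\alph*)]
\item We have $\diam(\Sigma)\leq\mathcal E(\Sigma)$.
\item If $X(\Sigma)$ lies in no open hemisphere, then $\pi\leq\mathcal E(\Sigma)$.
\end{enumerate}
For closed $\Sigma$, equality holds in a) or in b) if and only if $X$ is an embedding onto a great $2$-sphere.
\end{theorem}

\begin{proof}
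Dividing \eqref{eq:tube} at $r=\frac\pi2$ by $\omega_N$ gives
\begin{equation}\label{eq:half}
\frac{|T_{\pi/2}(\Sigma)|}{\omega_N}\leq\frac12+\frac{\mathcal E(\Sigma)}{2\pi} .
\end{equation}
The set $T_{\pi/2}(\Sigma)$ contains two open hemispheres whose centres are at distance $\diam(\Sigma)$. Their union has volume $\big(\frac12+\frac1{2\pi}\diam(\Sigma)\big)\omega_N$, which proves a).

Under the assumption in b) we have $\max f_\xi\geq0$ for every $\xi$. Since $0$ is a regular value of $f_\xi$ for almost every $\xi$, the maximum is positive for almost every $\xi$. So the left hand side of \eqref{eq:half} equals $1$, which proves b).

If $\Sigma$ is closed and equality holds, then $\HH\equiv0$ by Theorem~\ref{thm:tube}, and $|\Sigma|=4\mathcal E(\Sigma)\leq4\pi$. Hence $X$ is an embedding onto a great $2$-sphere. The converse is clear.
\end{proof}

\subsection{Optimality of the estimates}
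Let $\gamma$ be a geodesic arc of length $\ell\in(0,\pi]$. For $r\leq\frac\pi2$ its $r$-neighbourhood consists of two half balls and a piece of the tube about a great circle, so it has volume
\begin{equation}\label{eq:arc}
v_0(r)+\frac\ell{2\pi}\,v_1(r).
\end{equation}

\begin{example}[Capsules]\label{ex:capsule}
Let $\Sigma_\delta$ be the boundary of the $\delta$-neighbourhood of $\gamma$ in a great $3$-sphere. Its cylindrical part has mean curvature $2\cot2\delta$ and area $\pi\ell\sin2\delta$. Its two caps have mean curvature $2\cot\delta$ and total area $4\pi\sin^2\delta$. Thus, as $\delta\to0$,
\[
\int_{\Sigma_\delta}|\HH|\,d\mu=2\pi\ell\cos2\delta+4\pi\sin2\delta\to2\pi\ell,\qquad
|\Sigma_\delta|\to0,\qquad \diam(\Sigma_\delta)\to\ell .
\]
These surfaces are of class $C^{1,1}$, and smoothing them in $C^1\cap W^{2,1}$ keeps the limits. The outer terms of \eqref{eq:tube} both tend to \eqref{eq:arc}.
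\end{example}

\begin{example}[Strips]
Let $\Sigma_\delta$ be the closed $\delta$-neighbourhood of $\gamma$ in a great $2$-sphere, with its boundary smoothed. Then $\HH=0$, $|\partial\Sigma_\delta|\to2\ell$, $|\Sigma_\delta|\to0$ and $\diam(\Sigma_\delta)\to\ell$. Again the outer terms of \eqref{eq:tube} both tend to \eqref{eq:arc}.
\end{example}

\begin{example}[Great spheres]
A great $2$-sphere has $\HH=0$, no boundary, area $4\pi$ and diameter $\pi$. All terms of \eqref{eq:tube} equal $v_2(r)$.
\end{example}

In each example exactly one of the quantities $\int|\HH|\,d\mu$, $|\partial\Sigma|$ and $|\Sigma|$ survives in the limit, and the estimates become equalities. So the coefficient of each of them in Theorem~\ref{thm:tube}, for every $r$, and in Theorem~\ref{thm:diam} a) is optimal whatever the other two coefficients are. For $\ell=\pi$ the capsules and strips lie in no open hemisphere, so the same holds for Theorem~\ref{thm:diam} b).

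\begin{remark}\label{rem:weyl}
For a closed surface with Euler characteristic $\chi(\Sigma)$, Weyl's formula for the volume of thin tubes reads
\[
\chi(\Sigma)\,v_0(r)+\frac{|\Sigma|}{4\pi}\big(v_2(r)-2v_0(r)\big).
\]
For the capsules of Example~\ref{ex:capsule} this tends to $2v_0(r)$, which is less than \eqref{eq:arc} when $r$ is small compared with $\ell$. So, unlike Hotelling's formula for curves, Weyl's formula is not an upper bound beyond its range of exactness.
\end{remark}

\end{document}
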